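\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\begin{document}

\title{Kernel-independent stability thresholds in an epidemic model with varying immunity period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An SIRS model with an arbitrary distribution of the immunity period is studied. The mortality, recovery and transmission rates are $\mu$, $\gamma$ and $\phi$, and $a=\phi-\mu-\gamma>0$. It is proved that the endemic equilibrium is globally asymptotically stable for every distribution and every $a$ if and only if $\gamma\leq\kappa_*\mu$, with an explicit constant $\kappa_*\approx18.86$. With no restriction on $\gamma/\mu$, global stability for every distribution is established when $\gamma^2\leq3\mu a$, and also when $a\leq5\mu/2$. Both conditions have the optimal order, and the constant in the first is within a factor of two of the best possible. For $a\geq225\mu$, the exact distribution-independent threshold for local stability is found in closed form.
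\end{abstract}

\section{Introduction}

An infection that becomes established in a population may settle at a constant level or return in repeated outbreaks, and mathematical models help to identify what separates these outcomes. In a large class of compartmental models where individuals are infected only once, an equilibrium is globally stable \cite{EM}. For many infections, however, protection is eventually lost, and the delayed return of recovered individuals to the susceptible class can sustain oscillations. Whether it does so depends on the whole distribution of the immunity period, which is much harder to measure than the rates of transmission and recovery. It is therefore useful to know when the endemic state is stable whatever this distribution may be.

Models with a distributed immunity period have a long history. Hethcote {\it et al.} \cite{HSD} have shown that a fixed period, or a chain of at least three recovered classes, can produce periodic solutions. Stech and Williams \cite{SW} have obtained sufficient conditions for global stability with a general distribution, and Thieme and van den Driessche \cite{TD} have done so in a model with recruitment and disease fatalities. A survey can be found in Nakata {\it et al.} \cite{Nak}. Linearisation does not settle the global question. Taylor and Carr \cite{TC} have found oscillations coexisting with a stable endemic state, and similar bistability has been observed numerically by Nevermann and Gros \cite{NG} and by Scarabel {\it et al.} \cite{SCC}.

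Blyuss and Kyrychko \cite{BK} have considered a model with mortality rate $\mu$, recovery rate $\gamma$, transmission rate $\phi$ and an arbitrary immunity kernel. Their theorems give local stability of the endemic equilibrium for $\gamma<2\mu$, and global stability for $\gamma<\mu$ under a further restriction involving $\phi$. Let $a=\phi-\mu-\gamma>0$ be the initial growth rate of the epidemic. In this paper we prove that the endemic equilibrium is globally asymptotically stable for every kernel under any one of the conditions
\begin{equation}\label{main}
\mbox{(i) }\ \gamma^2\leq3\mu a,\qquad
\mbox{(ii) }\ \gamma\leq\kappa_*\mu,\quad\kappa_*\approx18.86,\qquad
\mbox{(iii) }\ a\leq\tfrac52\mu .
\end{equation}
The constant $\kappa_*$ is the best possible. The constant $3$ cannot be replaced by a number larger than $3+2\sqrt2$, and $5/2$ cannot be replaced by $10$. For $a\geq225\mu$ we also find the exact threshold for local stability with every kernel.

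To our knowledge these thresholds are new. The proof of (i) combines a lower bound on the incidence with a Lyapunov functional that attains the exact linear threshold. It covers kernels for which the equilibrium is unstable at some other value of $\phi$, and which are therefore beyond the reach of any criterion independent of $\phi$. The proofs of (ii) and (iii) use the frequency method of Popov \cite{Pop} and the theory of kernels of positive type \cite{Staf,GLS}. In particular, the sufficiency of the strict form of condition (\ref{freq}) below is a classical type of result (compare \cite{SW,TD}), and we claim no novelty for it. What we add there is the borderline case, the converse, and the optimisation over all kernels.

Section 2 sets up the model and derives bounds on its solutions. The stability theorems are proved in Section 3. In Section 4 we construct destabilising kernels and revisit the Gamma kernels of \cite{BK}. The last section discusses what remains open.

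\section{Formulation of the model and bounds on solutions}

With $\mu,\gamma,\phi>0$, the model of \cite{BK} for the susceptible and infected populations is
\begin{equation}\label{model}
\begin{array}{l}
\displaystyle\frac{dS}{dt}=\mu-\phi IS-\mu S+\gamma\int_{[0,\infty)}I(t-s)e^{-\mu s}\,dg(s),\\ \\
\displaystyle\frac{dI}{dt}=\phi IS-(\mu+\gamma)I.
\end{array}
\end{equation}
By a {\it kernel} we mean a non-zero positive measure $g$ on $[0,\infty)$ of total mass at most one. This includes probability densities and the Dirac measures $\delta_\tau$. Any missing mass represents life-long immunity and is regarded as placed at $\tau=\infty$. The probability of being alive and immune at time $s$ after recovery is $P(s)=e^{-\mu s}\{1-g([0,s])\}$. By Fubini's theorem, for continuous $f$ of at most polynomial growth,
\begin{equation}\label{mix}
\int_0^\infty P(s)f(s)\,ds=\int_{[0,\infty]}\left(\int_0^\tau e^{-\mu s}f(s)\,ds\right)dg(\tau).
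\end{equation}
The recovered population is $R(t)=\gamma\int_0^\infty P(s)I(t-s)\,ds$. Any other solution of the equation for $R$ in \cite{BK} differs from this by a multiple of $e^{-\mu t}$, so it suffices to study (\ref{model}).

The initial data are $S(0)\geq0$ and a bounded, continuous, non-negative history of $I$ on $(-\infty,0]$ with $I(0)>0$. Then $I$ stays positive, and so does $S$ for $t>0$, because $\dot S\geq\mu$ when $S=0$. The total $N=S+I+R$ satisfies $\dot N=\mu(1-N)$. Hence solutions exist for all $t\geq0$, are bounded by $\max\{1,N(0)\}$, and have bounded derivatives.

Hats will denote Laplace transforms. We write
\[
c=\mu+\gamma,\qquad a=\phi-c,\qquad p=\widehat g(\mu),\qquad
K(\lambda)=1+\gamma\widehat P(\lambda)=1+\gamma\,\frac{1-\widehat g(\lambda+\mu)}{\lambda+\mu},
\]
and assume throughout that $a>0$, that is, $\mathcal R_0=\phi/c>1$. The endemic equilibrium $\widetilde E=(\widetilde S,\widetilde I)$ is given by
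\begin{equation}\label{r}
\widetilde S=\frac c\phi,\qquad r:=\phi\widetilde I=\frac{\mu a}{c-\gamma p}=\frac{a}{K(0)}.
\end{equation}
The distance of the initial data from $\widetilde E$ is measured by
\[
\rho=|S(0)-\widetilde S|+\sup_{s\leq0}e^{\mu s/4}|I(s)-\widetilde I|.
\]
Global asymptotic stability means that $\widetilde E$ is stable and attracts all the solutions described above.

Introduce the variables
\[
y=I/\widetilde I,\qquad u=y-1,\qquad x=\ln y,\qquad v=\dot x=\phi S-c.
\]
The ratio $u/x=L(y):=(y-1)/\ln y$, with $L(1)=1$, is a positive increasing function of $y$. The equation for $S$ becomes
\begin{equation}\label{second}
\begin{aligned}
\dot v&=\mu a-\mu v-ry(v+c)+r\gamma\int y(t-s)e^{-\mu s}dg(s)\\
&=-(\mu+ry)v-rcu+r\gamma\int u(t-s)e^{-\mu s}dg(s).
\end{aligned}
\end{equation}
Substituting $S=N-I-R$ into the definition of $v$ gives another form of the model,
\begin{equation}\label{first}
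\begin{aligned}
v&=a+\phi(N-1)-r\left[y+\gamma\int_0^\infty P(s)y(t-s)\,ds\right]\\
&=-r\left[u+\gamma\int_0^tP(s)u(t-s)\,ds\right]+h(t).
\end{aligned}
\end{equation}
Here $h=\phi(N-1)-r\gamma\int_t^\infty P(s)u(t-s)\,ds$ satisfies $|h(t)|\leq\mathrm{const}\cdot\rho e^{-\mu t}$. By (\ref{first}), $v$ is small when $\rho$ and $\sup_{t\geq0}|u|$ are small, and $v\to0$ when $u\to0$. Stability and convergence therefore need to be checked for $u$ only. Since $\dot u$ is bounded, $u\in L^2(0,\infty)$ implies $u\to0$.

\medskip
\noindent{\bf Lemma 1.} {\it For every kernel, every solution satisfies}
\[
1-\frac{\gamma^2}{4\mu a}\leq\liminf_{t\to\infty}y(t)\leq\limsup_{t\to\infty}y(t)\leq1+\frac a\mu .
\]

\noindent{\it Proof}. First, $\int_0^\infty y\,dt=\infty$. Otherwise $y\to0$, and (\ref{first}) gives $v\to a>0$, which contradicts $\dot y=vy$.

Let $m=\liminf y$, and consider the scaled incidence $J=y(v+c)=\phi SI/\widetilde I$. From (\ref{second}),
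\[
\dot J=y\left[v(v+\gamma)+\mu a-rJ+r\gamma\int y(t-s)e^{-\mu s}dg(s)\right].
\]
We have $v(v+\gamma)\geq-\gamma^2/4$, and by Fatou's lemma the lower limit of the integral is at least $pm$. Thus for any $J_0<\mu a-\gamma^2/4+r\gamma pm$ we eventually have $\dot J\geq y(J_0-rJ)$. Then $(rJ-J_0)\exp(r\int_0^ty)$ is eventually non-decreasing, and so $\liminf rJ\geq J_0$. The equation $\dot y=J-cy$ gives $cm\geq\liminf J$. Consequently,
\[
r(c-\gamma p)m\geq\mu a-\gamma^2/4,
\]
which is the lower bound by (\ref{r}).

For the upper bound we adapt the argument of Wright \cite{Wr}. Suppose $M=\limsup y>0$, and choose $t_j\to\infty$ with $y(t_j)\to M$ and $\dot y(t_j)\to0$, so that $v(t_j)\to0$. As $\limsup v\leq a$, we have $\liminf_j y(t_j-s)\geq Me^{-as}$ for each $s\geq0$. Fatou's lemma in (\ref{first}) yields $rMK(a)\leq a$, or $M\leq K(0)/K(a)$. Finally,
\[
(a+\mu)K(a)=a+c-\gamma\widehat g(a+\mu)\geq c-\gamma p=\mu K(0),
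\]
and hence $M\leq1+a/\mu$.\hfill$\blacksquare$

\section{Endemic equilibrium and its stability}

Linearising (\ref{second}) gives the characteristic equation
\begin{equation}\label{char}
\lambda^2+(\mu+r)\lambda+rc=r\gamma\,\widehat g(\lambda+\mu),
\end{equation}
which for $\mathrm{Re}\,\lambda>-\mu$ is equivalent to $\lambda+rK(\lambda)=0$. By the principle of linearised stability for equations with infinite delay \cite{DG}, $\widetilde E$ is unstable if (\ref{char}) has a root with $\mathrm{Re}\,\lambda>0$. All instability statements below are proved by exhibiting such a root. Stability will be proved directly for the nonlinear system.

\subsection{Local stability of the endemic steady state}

Suppose that for some $\ell\in(0,1)$,
\begin{equation}\label{ell}
c+\sqrt{\mu a\ell}>\sqrt{2\gamma c}.
\end{equation}
We construct a functional that does not increase while $L(y)\geq\ell$. This region is a half-line $x\geq x_\ell$ with $x_\ell<0$.

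Put $q=\gamma p/c\in(0,1)$ and $\xi=\sqrt{(1-q)/(1+q)}\in(0,1)$. Then
\begin{equation}\label{xi}
q=\frac{1-\xi^2}{1+\xi^2},\qquad\sqrt{1-q^2}=\frac{2\xi}{1+\xi^2},\qquad r=\frac{\mu a(1+\xi^2)}{2c\xi^2}.
\end{equation}
Define
\[
\theta=c(1-\xi),\qquad\beta=\max\{\theta/2-\mu,0\},\qquad w=ru-\beta x,\qquad z=v+w.
\]
Since $\dot u=yv$, equation (\ref{second}) takes the form
\[
\dot z=-(\mu+\beta)v-rcu+Q,\qquad Q=r\gamma\int u(t-s)e^{-\mu s}dg(s).
\]
Regarding $u$ and $w$ as functions of $x$, let
\[
V=\theta z^2+B(x)+r^2\gamma^2p\int e^{-\mu s}\int_{t-s}^tu^2(\sigma)\,d\sigma\,dg(s),
\]
where $B(0)=0$ and $B'(x)=2\theta[rcu+(\mu+\beta-\theta)w]$. The Cauchy--Schwarz inequality gives
\[
2\theta zQ\leq\theta^2z^2+Q^2\leq\theta^2z^2+r^2\gamma^2p\int u^2(t-s)e^{-\mu s}dg(s).
\]
The delayed terms in $\dot V$ therefore cancel. Using $\gamma p=cq$ and then $z=v+w$, we obtain
\begin{align*}
\dot V&\leq\theta^2z^2-2\theta z[(\mu+\beta)v+rcu]+B'(x)v+r^2c^2q^2u^2\\
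&=\theta(\theta-2\mu-2\beta)v^2+(rcu-\theta w)^2-r^2c^2(1-q^2)u^2.
\end{align*}
The coefficient of $v^2$ is non-positive, so
\begin{equation}\label{Vdot}
\dot V\leq-r^2c^2\left[1-q^2-\Gamma^2\right]u^2,\qquad
\Gamma=1-\frac{\theta w}{rcu}=\xi+\frac{(1-\xi)\beta}{rL(y)}.
\end{equation}

For $L(y)\geq\ell$ we have $0<\Gamma\leq\Gamma_0:=\xi+(1-\xi)\beta/(r\ell)$. By (\ref{xi}), the inequality $\Gamma_0<\sqrt{1-q^2}$ is equivalent to
\begin{equation}\label{need}
2\beta<\frac{\mu a\ell}{c}\left(1+\frac1\xi\right).
\end{equation}
This is clear if $\beta=0$. Otherwise $2\beta=c-2\mu-c\xi$, and (\ref{need}) follows from (\ref{ell}), because
\[
c\xi+\frac{\mu a\ell}{c\xi}+\frac{\mu a\ell}{c}\geq2\sqrt{\mu a\ell}+\frac{\mu a\ell}{c}
=\frac{(c+\sqrt{\mu a\ell})^2}{c}-c>2\gamma-c=c-2\mu .
\]
Hence there is $\eta>0$ such that $\dot V\leq-\eta u^2$ whenever $x\geq x_\ell$. In this region $0<\Gamma<1$, so
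\[
B'(x)=2rcu\left[\theta\Gamma+(\mu+\beta)(1-\Gamma)\right]
\]
has the sign of $x$, and $B(x)>0$ for $x\neq0$.

A solution that eventually stays in $x\geq x_\ell$ thus has $V\geq0$ and $u\in L^2(0,\infty)$, and it converges to $\widetilde E$. Moreover, $V(0)\to0$ as $\rho\to0$. For small $\rho$, the bound $B(x(t))\leq V(0)<B(x_\ell)$ prevents $x$ from reaching $x_\ell$ and keeps it small. This establishes the following result.

\medskip
\noindent{\bf Theorem 1.} {\it If
\begin{equation}\label{local}
\mu+\gamma+\sqrt{\mu a}>\sqrt{2\gamma(\mu+\gamma)},
\end{equation}
then $\widetilde E$ is locally asymptotically stable for every kernel. For any $\ell\in(0,1)$ satisfying (\ref{ell}), it attracts every solution such that $L(y(t))\geq\ell$ for all large $t$.}

\subsection{Global stability for high transmission rates}

When transmission is strong enough, Lemma 1 places every solution in the region covered by Theorem 1.

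\medskip
\noindent{\bf Theorem 2.} {\it If $\gamma^2\leq3\mu a$, or equivalently
\[
\mathcal R_0\geq1+\frac{\gamma^2}{3\mu(\mu+\gamma)},
\]
then $\widetilde E$ is globally asymptotically stable for every kernel.}

\medskip
\noindent{\it Proof}. By Lemma 1, $\liminf y\geq m_0:=1-\gamma^2/(4\mu a)$, and $1/4\leq m_0<1$. Since $4\ln4<5.6<3+2\sqrt2$,
\[
\mu aL(m_0)=\frac{\gamma^2}{4\ln(1/m_0)}\geq\frac{\gamma^2}{4\ln4}>(\sqrt2-1)^2\gamma^2.
\]
Choose $\ell<L(m_0)<1$ with $\sqrt{\mu a\ell}>(\sqrt2-1)\gamma$. The function $c\mapsto\sqrt{2\gamma c}-c$ decreases for $c\geq\gamma$, so $\sqrt{2\gamma c}-c\leq(\sqrt2-1)\gamma$, and (\ref{ell}) holds. Every solution eventually has $L(y)\geq\ell$, and Theorem 1 applies.\hfill$\blacksquare$

\subsection{Global stability for all transmission rates}

We now fix $\mu$, $\gamma$ and $g$, and consider the condition
\begin{equation}\label{freq}
C(\omega):=\mathrm{Re}\,K(i\omega)=1+\gamma\int_0^\infty P(s)\cos\omega s\,ds\geq0\quad\mbox{for all real }\omega .
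\end{equation}
If $g=\delta_0$, then $K\equiv1$. For any other kernel,
\begin{equation}\label{im}
\mathrm{Im}\,K(\sigma+i\omega)<0\quad\mbox{for }\sigma\geq0,\ \omega>0.
\end{equation}
This follows from (\ref{mix}), since $\int_0^\tau e^{-(\mu+\sigma)s}\sin\omega s\,ds>0$ for $0<\tau\leq\infty$.

\medskip
\noindent{\bf Lemma 2.} {\it If (\ref{freq}) holds, then $\widetilde E$ is globally asymptotically stable for all $\phi>\mu+\gamma$. If it fails, then $\widetilde E$ is unstable for some $\phi>\mu+\gamma$.}

\medskip
\noindent{\it Proof}. Let $\Psi(x)=e^x-1-x$, so that $d\Psi/dt=uv$. Let $u_T$ equal $u$ on $[0,T]$ and zero elsewhere. Multiplying (\ref{first}) by $u$ and using Parseval's identity gives
\begin{equation}\label{id1}
\Psi(x(T))+\frac r{2\pi}\int_{-\infty}^\infty C(\omega)|\widehat u_T(i\omega)|^2d\omega
=\Psi(x(0))+\int_0^Thu\,dt\leq\Lambda .
\end{equation}
Here and below, $\Lambda$ denotes a finite constant that is independent of $T$ and tends to zero with $\rho$. Under (\ref{freq}), this proves stability.

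For convergence we use a Tauberian argument in the manner of \cite{Staf}. The function $C$ is real-analytic, $C(0)>0$, and $C(\omega)\to1$ as $|\omega|\to\infty$. Its zero set $Z$ is therefore finite and does not contain $0$. Let $\chi$ be a Schwartz function whose Fourier transform has compact support disjoint from $Z$. By (\ref{id1}), $\chi*u_T$ is bounded in $L^2(\mathbb R)$ uniformly in $T$, and Fatou's lemma gives $\chi*u_\infty\in L^2(\mathbb R)$. This function is uniformly continuous, so it tends to zero at infinity.

Given $t_j\to\infty$, a subsequence of $u(t_j+\cdot)$ converges locally uniformly to a bounded real function $f$ on $\mathbb R$. Passing to the limit, we have $\chi*f=0$ for all $\chi$ as above, and
\begin{equation}\label{limit}
\dot f=-r(1+f)\left[f+\gamma\int_0^\infty P(s)f(t-s)\,ds\right].
\end{equation}
The Fourier transform of $f$ is thus supported in $Z$. As $f$ is bounded, $f=\sum_{\omega\in Z}f_\omega e^{i\omega t}$. If $f\not\equiv0$, let $\omega_1>0$ be its highest frequency. Comparing the coefficients of $e^{2i\omega_1t}$ in (\ref{limit}) gives $f_{\omega_1}^2K(i\omega_1)=0$, which contradicts (\ref{im}). Hence $f\equiv0$, and $u(t)\to0$.

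Conversely, let $C(\omega_0)<0$ with $\omega_0>0$. For small fixed $\sigma>0$ and $\lambda=\sigma+i\omega$, the function
\[
\mathrm{Im}\,[\bar\lambda K(\lambda)]=\sigma\,\mathrm{Im}\,K(\lambda)-\omega\,\mathrm{Re}\,K(\lambda)
\]
is positive at $\omega=\omega_0$ and tends to $-\infty$ as $\omega\to\infty$. At a zero $\omega>\omega_0$, the ratio $K(\lambda)/\lambda$ is real, and it is negative by (\ref{im}). Then $\lambda+rK(\lambda)=0$ for some $r>0$, and this value of $r$ occurs at $\phi=c+rK(0)$.\hfill$\blacksquare$

\medskip
It remains to minimise $C(\omega)$ over all kernels. By (\ref{mix}), with $\nu=\omega/\mu>0$,
\[
C(\omega)=1+\frac\gamma\mu\int_{[0,\infty]}G(\mu\tau,\nu)\,dg(\tau),
\]
where
\[
G(s,\nu)=\int_0^se^{-t}\cos\nu t\,dt=\frac{1+e^{-s}(\nu\sin\nu s-\cos\nu s)}{1+\nu^2}.
\]
For fixed $\nu$, the function $G$ is non-negative at $s=0$ and $s=\infty$. Its interior local minima lie at $\nu s=3\pi/2+2\pi j$, $j\geq0$, where it equals $(1-\nu e^{-s})/(1+\nu^2)$, and the lowest is the first. Thus $\min G=-1/\kappa_*$, where
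\begin{equation}\label{kappa}
\frac1{\kappa_*}=\max_{\nu>0}\frac{\nu e^{-3\pi/(2\nu)}-1}{1+\nu^2}.
\end{equation}
In terms of $t=1/\nu$, the quotient is $(te^{-3\pi t/2}-t^2)/(1+t^2)$. Where it is positive, the numerator is strictly concave and the denominator is convex, so it has a single peak. The peak lies at $\nu_*\approx8.4$ and has height approximately $0.05301$, which gives $\kappa_*\approx18.86$.

Therefore $C(\omega)\geq1-\gamma/(\kappa_*\mu)$ for every kernel, with equality at $\omega=\mu\nu_*$ when $g=\delta_{\tau_*}$ and $\tau_*=3\pi/(2\mu\nu_*)\approx0.56/\mu$. Together with Lemma 2, this gives the exact threshold.

\medskip
\noindent{\bf Theorem 3.} {\it The equilibrium $\widetilde E$ is globally asymptotically stable for every kernel and every $\phi>\mu+\gamma$ if and only if $\gamma\leq\kappa_*\mu$, with $\kappa_*$ given by (\ref{kappa}). If $\gamma>\kappa_*\mu$, then $\widetilde E$ is unstable for the fixed immunity period $\tau_*$ and some $\phi$.}

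\subsection{Global stability for low transmission rates}

Now let $a\leq5\mu/2$, with $\gamma$ and $g$ arbitrary. Set $U(t)=\int_0^tu$, $H(t)=x(0)+\int_0^th$ and $\Pi(t)=\int_t^\infty P$. Integrating (\ref{first}) and using $a=rK(0)$, we find
\[
x(t)=H(t)-aU(t)+r\gamma\int_0^t\Pi(s)u(t-s)\,ds.
\]
Since $U$ grows at most linearly and $h$ decays exponentially,
\[
\int_0^Tu(H-aU)\,dt=U(T)H(T)-\frac a2U(T)^2-\int_0^TUh\,dt\leq\frac{H(T)^2}{2a}+\int_0^\infty|Uh|\,dt\leq\Lambda .
\]
Parseval's identity then gives
\begin{equation}\label{id2}
\int_0^Tux\,dt\leq\frac r{2\pi}\int_{-\infty}^\infty D(\omega)|\widehat u_T(i\omega)|^2d\omega+\Lambda,
\end{equation}
where $D(\omega)=\gamma\,\mathrm{Re}\,\widehat\Pi(i\omega)=\gamma\int_0^\infty P(s)\,\omega^{-1}\sin\omega s\,ds$.

To compare $C$ and $D$, observe that for all $\tau\geq0$,
\begin{align*}
\int_0^\tau e^{-\mu s}\left[1+4\cos\omega s-5\mu\frac{\sin\omega s}{\omega}\right]ds
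&=5e^{-\mu\tau}\frac{\sin\omega\tau}{\omega}+\int_0^\tau e^{-\mu s}(1-\cos\omega s)\,ds\\
&\geq e^{-\mu\tau}\left[\tau+4\frac{\sin\omega\tau}{\omega}\right]\geq0,
\end{align*}
because $\sin t\geq-t/4$ for $t\geq0$. By (\ref{mix}), every kernel therefore satisfies
\[
K(0)+4C(\omega)-5\mu D(\omega)\geq5.
\]
Inequality (\ref{id1}) holds whatever the sign of $C$. Adding $4$ times (\ref{id1}) to $5\mu$ times (\ref{id2}), we arrive at
\begin{equation}\label{low}
4\Psi(x(T))+5r\int_0^Tu^2dt+\int_0^T\left[\frac{5\mu}{L(y)}-a\right]u^2dt\leq\Lambda .
\end{equation}

The last integrand is non-negative when $L(y)\leq2$. Lemma 1 gives $\limsup y\leq7/2$, and $L(7/2)<2$ because $e^{5/4}<7/2$. The integrand is thus eventually non-negative, so $u\in L^2(0,\infty)$ and $u\to0$. If $\rho$ is small, then (\ref{low}) gives $4\Psi(x)\leq\Lambda$ for as long as $y\leq7/2$. Hence $y$ never reaches $7/2$, and $x$ stays small. We have obtained the last of the conditions (\ref{main}).

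\medskip
\noindent{\bf Theorem 4.} {\it If $0<a\leq5\mu/2$, then $\widetilde E$ is globally asymptotically stable for every kernel.}

\section{Bifurcations and sharpness of the thresholds}

In this section we look for kernels that move a pair of characteristic roots into the right half-plane. The examples use point masses, but this is not essential. Given a kernel $g$, convolve it with the uniform density on $[0,1/j]$ and spread any missing mass over $[j,j+1]$. The resulting probability densities have Laplace transforms converging to $\widehat g$ locally uniformly in the right half-plane. By Hurwitz's theorem, a root of (\ref{char}) with positive real part persists for large $j$. All our sharpness statements, including that of Theorem 3, therefore hold within the class of probability densities used in \cite{BK}.

\subsection{Fixed immunity period}

Take $g=pe^{\mu\tau}\delta_\tau$, which is a kernel provided $pe^{\mu\tau}\leq1$. Some of the recovered then lose immunity after exactly time $\tau$, and the others keep it for life. Equation (\ref{char}) has the form
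\begin{equation}\label{quasi}
\lambda^2+b\lambda+k=kq\,e^{-\lambda\tau},
\end{equation}
with $b=\mu+r$, $k=rc$ and $q=\gamma p/c$. For fixed $p$, these coefficients do not depend on $\tau$. Let
\[
F(W)=(k-W)^2+b^2W-k^2q^2.
\]
We use the standard crossing criterion \cite{CG}. If $\omega>0$ and $F(\omega^2)=0$, then $i\omega$ solves (\ref{quasi}) for some $\tau_0\in[0,2\pi/\omega)$. If also $F'(\omega^2)>0$, this root is simple, and implicit differentiation gives
\[
\mathrm{Re}\left(\frac{d\lambda}{d\tau}\right)^{-1}=\frac{F'(\omega^2)}{k^2q^2}>0.
\]
There is then a root with positive real part for $\tau$ slightly larger than $\tau_0$.

Solving (\ref{local}) for $\gamma$ shows that it is equivalent to $\gamma<\gamma_0$, where
\[
\gamma_0=\sqrt{\mu a}+\sqrt{\mu a+\left(\mu+\sqrt{\mu a}\right)^2}.
\]

\noindent{\bf Theorem 5.} {\it Fix $\mu$ and $a$, and let $\phi=\mu+\gamma+a$.

(a) If $a\geq225\mu$, then for every $\gamma>\gamma_0$ there is a kernel for which $\widetilde E$ is unstable.

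(b) If $a\geq10\mu$, then there is a kernel for which $\widetilde E$ is unstable for all sufficiently large $\gamma$.}

\medskip
\noindent{\it Proof}. (a) For fixed $a$, the equation $\lambda+aK(\lambda)/K(0)=0$ depends only on $\gamma P$. This product is unchanged if $\gamma$ is increased to $\gamma'$ and $g$ is replaced by $(\gamma/\gamma')g+(1-\gamma/\gamma')\delta_0$. It is therefore enough to treat $\gamma$ slightly larger than $\gamma_0$.

Put $\xi=\sqrt{\mu a}/c$. The inequality $\gamma>\gamma_0$ reads $(1+\xi)^2<2-2\mu/c$, so $\xi<1$. Choose $q=(1-\xi^2)/(1+\xi^2)$ and $p=qc/\gamma$. By (\ref{xi}), $r=c(1+\xi^2)/2$, and the same inequality becomes $b<c(1-\xi)$. Substitution gives
\[
F(c^2\xi)=c^2\xi\left[b^2-c^2(1-\xi)^2\right]<0.
\]
The larger zero $\omega^2$ of $F$ thus exceeds $c^2\xi$, and $F'(\omega^2)>0$. Hence (\ref{quasi}) has a root with positive real part for some $\tau<2\pi/(c\sqrt\xi)$.

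It remains to check that $pe^{\mu\tau}\leq1$. Since $\ln q\leq-2\xi^2$ and $\ln(c/\gamma)\leq\mu/\gamma$, it suffices that
\begin{equation}\label{adm}
\frac\mu\gamma+\frac{2\pi\mu}{c\sqrt\xi}<2\xi^2.
\end{equation}
At $\gamma=\gamma_0$ we have $\gamma\geq(15+\sqrt{481})\mu>36\mu$, $c>37\mu$, and $\xi=\sqrt{2-2\mu/c}-1>0.394$. The left-hand side of (\ref{adm}) is then below $0.30$, and the right-hand side is above $0.31$. By continuity, (\ref{adm}) holds for $\gamma$ slightly larger than $\gamma_0$.

(b) Let $\omega>0$ solve $\omega^2-\mu\omega=\mu a$, so that $\omega>3.7\mu$, and take $p=\mu/\omega$. As $\gamma\to\infty$, we have $r\to0$, $k\to\mu a/(1-p)=\omega^2$ and $q\to p$. Equation (\ref{quasi}) tends to
\[
\lambda^2+\mu\lambda+\omega^2=\mu\omega e^{-\lambda\tau}.
\]
This equation has the root $i\omega$ at $\tau_0=3\pi/(2\omega)$, with $F'(\omega^2)=\mu^2>0$. Also $pe^{\mu\tau_0}<1$, because $3.7\ln3.7>3\pi/2$. Fix $\tau$ slightly larger than $\tau_0$. Then $pe^{\mu\tau}<1$, and the limiting equation has a root with positive real part, which persists for large $\gamma$ by Hurwitz's theorem.\hfill$\blacksquare$

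\medskip
Theorems 1 and 5(a) show that, for $a\geq225\mu$, the value $\gamma_0$ is the exact threshold for local stability with every kernel. Since $\gamma_0^2/(\mu a)\to3+2\sqrt2$ as $a/\mu\to\infty$, the constant $3$ in Theorem 2 cannot be replaced by any number larger than $3+2\sqrt2\approx5.83$. By Theorem 5(b), the constant $5/2$ in Theorem 4 cannot be replaced by $10$.

As an illustration, take $\mu=0.15$ and $\gamma=5$. For these values periodic solutions are reported in \cite{BK} at $\phi=15$, and neither of the theorems on the endemic state in that paper applies. Whatever the kernel, $\widetilde E$ is globally asymptotically stable for $5.15<\phi\leq5.525$ and for $\phi\geq60.8$, and it is locally asymptotically stable for $\phi\geq32.6$.

\subsection{Gamma distribution}

For the weak kernel with density $\alpha e^{-\alpha s}$ and the strong kernel with density $\alpha^2se^{-\alpha s}$, put $\zeta=\mu+\alpha$. Then $P(s)=e^{-\zeta s}$ and $P(s)=(1+\alpha s)e^{-\zeta s}$, respectively, and
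\[
C(\omega)=1+\frac{\gamma\zeta}{\zeta^2+\omega^2}\qquad\mbox{and}\qquad
C(\omega)=1+\gamma\,\frac{(\zeta+\alpha)\zeta^2+\mu\omega^2}{(\zeta^2+\omega^2)^2}.
\]
Both functions are positive. By Lemma 2, $\widetilde E$ is globally asymptotically stable for these kernels whenever $\mathcal R_0>1$. Moreover, a root $i\omega$ of (\ref{char}) would require $C(\omega)=0$. The Hopf boundaries reported numerically for these two kernels in \cite[Section 4.2]{BK} therefore do not correspond to bifurcations of (\ref{model}). This agrees with the observation of Hethcote {\it et al.} \cite{HSD} that three recovered classes are needed to destabilise the endemic state.

\section{Conclusions}

We have studied when the endemic state of an SIRS model is stable for every distribution of the immunity period. Global stability holds for all distributions and all $\mathcal R_0>1$ precisely when $\gamma/\mu\leq\kappa_*\approx18.86$, and a fixed immunity period is extremal. For larger $\gamma/\mu$, sustained oscillations of any amplitude, including those that coexist with a stable equilibrium, are confined to the window
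\[
1+\frac{5\mu}{2(\mu+\gamma)}<\mathcal R_0<1+\frac{\gamma^2}{3\mu(\mu+\gamma)}.
\]
Both ends of this window have the correct order as $\gamma/\mu\to\infty$. Biologically, the upper end arises because births keep the incidence away from zero when transmission is strong, which rules out deep troughs between outbreaks. For acute infections in long-lived hosts the window is wide, and Theorem 5 shows that this cannot be avoided without information about the kernel.

The exact region of global stability for all kernels has not been determined. The best constant in Theorem 2 lies between $3$ and $3+2\sqrt2$, and that in Theorem 4 lies between $5/2$ and $10$. In particular, it remains open whether the local condition (\ref{local}) already implies global stability for every kernel.

\end{document}
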